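\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Until}{\mathbin{\mathbf{U}}}
\newcommand{\Next}{\mathbf{X}}
\newcommand{\Always}{\mathbf{G}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\dist}[1]{\lVert #1\rVert}
\DeclareMathOperator{\first}{first}

\title{On LTL Model Checking for Linear Dynamical Systems\\ with an Uncertain Starting Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M\in\Q^{d\times d}$, let $s\in\Q^d$, and let $\varphi$ be an LTL formula whose atomic propositions are semialgebraic subsets of $\R^d$. The \emph{Neighbourhood Model-Checking Problem} asks whether the orbit $v,Mv,M^2v,\ldots$ satisfies $\varphi$ for every $v$ sufficiently close to $s$. It was raised by Karimov, Ouaknine and Worrell, who showed that a single orbit can be model checked in dimension~3. We prove that the problem is undecidable in dimension~3, for one fixed formula, for every rotation $M$ of infinite order, and for every $s$. For an orthogonal matrix of dimension at least~3, it is thus decidable exactly when the matrix has finite order. In a larger fixed dimension, undecidability holds for half-space predicates, and also for a fixed diagonalisable Markov chain. On the other hand, for every diagonalisable $M$ the probability that a random starting point satisfies $\varphi$ can be computed to any precision.
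\end{abstract}

\section{Introduction}

A matrix $M\in\Q^{d\times d}$ defines a \emph{discrete linear dynamical system}, in which a starting point $v$ generates the \emph{orbit} $v,Mv,M^2v,\ldots$. Linear loops, linear recurrence sequences and Markov chains are all systems of this kind, and verifying them amounts to deciding properties of orbits.

The subject began with reachability: Kannan and Lipton~\cite{KL} gave an algorithm to decide whether one given orbit meets one given point. Karimov, Ouaknine and Worrell~\cite{KOW} passed from reachability to temporal logic, and showed that LTL properties of one orbit, over semialgebraic predicates, are decidable for $d\le3$. This was extended to $\omega$-regular properties in~\cite{loops}. For diagonalisable $M$ of any dimension, prefix-independent properties are decidable~\cite{prefix}, and all $\omega$-regular properties reduce to the Positivity Problem for simple linear recurrences~\cite{power}. Very recent preprints~\cite{Bac,HJ} give decision procedures for the latter problem. For a single orbit, then, diagonalisable systems are well understood.

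In verification, however, the starting point is seldom known exactly. The paper~\cite{KOW} ends by asking about this situation: can one decide whether a given point has a neighbourhood all of whose orbits satisfy a given LTL formula? There were grounds for optimism. Reachability from semialgebraic sets of starting points is decidable in dimension~3~\cite{AOW}. For the property of avoiding a semialgebraic set, the neighbourhood question is decidable for \emph{every} matrix in \emph{every} dimension~\cite{Kar}, although the corresponding question about a single orbit remains open. In that case passing to a neighbourhood removes the number-theoretic difficulties.

\textbf{Main contributions.} We show that for temporal logic the opposite happens, even for the simplest non-periodic dynamics. \textbf{Our main result is that the Neighbourhood Model-Checking Problem is undecidable for every rational rotation of $\R^3$ of infinite order.} An example is
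\[
M=\begin{bmatrix}3/5&-4/5&0\\ 4/5&3/5&0\\ 0&0&1\end{bmatrix}.
\]
The matrix, the point $s$ and the formula are all fixed, and only the predicates vary. We add four comments.

\begin{enumerate}
\item The result holds for all orthogonal matrices of infinite order with $d\ge3$. Matrices of finite order are easily handled, so this classifies the orthogonal matrices in every dimension other than~2. We do not settle the case of planar rotations. We show that an algorithm for it would answer open questions about continued fractions.

\item The reduction has a wide gap. Either every point of $\R^d$ satisfies the formula, or open sets of counterexamples accumulate at $s$. Hence it is also undecidable whether the formula holds throughout a given ball around $s$, at all rational points of the ball, or at almost all of its points.

\item Non-linear predicates are needed only to keep the dimension low. In a larger fixed dimension half-spaces suffice. It follows that LTL with linear inequalities, interpreted over all initial distributions, is undecidable for a fixed diagonalisable Markov chain with positive entries. This is the logic iLTL of Kwon and Agha~\cite{KA}, whose algorithm assumes that the stationary distribution lies on none of the bounding hyperplanes. That assumption cannot be dropped. (Agrawal \emph{et al.}~\cite{AAGT} decide an approximate version of a related problem.)

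\item Approximation remains possible. For every diagonalisable $M$, the proportion of a box of starting points that satisfies a given formula is computable to any precision, although one cannot decide whether it equals~1.
\end{enumerate}

Technically, the obstacle is that an orbit of a rotation stays on one circle. Its state contains no counter and does not reveal the elapsed time. We build a clock from Baker's theorem: if the orbit hits three very short arcs placed in geometric progression, and does so early enough, then the hitting times are in geometric progression with the same ratio. With this clock a formula can test whether a real number is close to an integer. The circle is described by two real parameters and the clock uses up one of them. We therefore also need a form of Hilbert's Tenth Problem in a \emph{single real variable}.

The closest earlier result is due to Karimov, Kelmendi, Ouaknine and Worrell~\cite{multi}. They show that it is undecidable in dimension~10 whether some point of a semialgebraic set visits a hyperplane a given number of times. From them we take the idea that the starting point should carry a solution of a Diophantine equation. Their construction uses one coordinate per unknown, and tests integrality with a non-diagonalisable matrix whose powers grow polynomially. As they point out, it does not work for diagonalisable matrices, and for planar rotations they prove their problem decidable.

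\section{Mathematical background}

A set is \emph{semialgebraic} if it is defined by a Boolean combination of polynomial inequalities with integer coefficients. By Tarski's theorem we may freely use real algebraic constants and quantifiers over $\R$ in such definitions. For $t\in\R$ we write $\dist t$ for the distance from $t$ to the nearest integer, and $\ang t$ for the representative of $t$ modulo $2\pi$ in $(-\pi,\pi]$.

\subsection{Number-theoretic bounds}

Fix an algebraic number $\gamma=e^{i\theta}$, with $\theta\in(-\pi,\pi)$, that is not a root of unity. Consider the lattice
\[
\Lambda=\{(k,\,k\theta+2\pi l):k,l\in\Z\}.
\]
We think of the first coordinate as a time and of the second as a position. If $(k,y)$ and $(k',y')$ lie in $\Lambda$, then $ky'-k'y\in2\pi\Z$. We use two classical facts.
\begin{itemize}
\item[(D)] For $0<\sigma<1$ there is an integer $k$ with $1\le k\le 8/\sigma$ and $|\ang{k\theta}|<\sigma$. This is Dirichlet's pigeonhole argument.
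\item[(R)] There are infinitely many $q$ such that $0<\ang{q\theta}<|\ang{k\theta}|$ for all $1\le k<q$. Indeed, every second denominator of a convergent of $\theta/2\pi$ has this property.
\end{itemize}

By the Gelfond--Schneider theorem, $\theta/2\pi$ is transcendental. Baker's theorem~\cite[Theorem~3.1]{Baker}, applied to the logarithms $i\theta$ of $\gamma$ and $i\pi$ of $-1$, then gives a constant $C_0$ such that
\begin{equation}\label{eq:baker}
|\theta/2\pi-\beta|>H^{-C_0}
\end{equation}
for every $H\ge2$ and every algebraic $\beta$ of degree at most~2 and height at most $H$. Here the height is the largest absolute value of a coefficient of the defining polynomial.

\begin{lemma}\label{lem:baker}
There is an integer $C\ge2$, depending only on $\theta$, with the following properties.
\begin{enumerate}
\item[(a)] If $Q\ne0$ is a binary quadratic form with integer coefficients of absolute value at most $H$, where $H\ge2$, then $|Q(\theta,2\pi)|\ge H^{-C}$.
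\item[(b)] For all $k\ge1$ we have $|\ang{k\theta}|\ge(2k)^{-C}$.
\item[(c)] Let $0<\sigma\le1/2$, let $J\subseteq\R$ be an interval of length at least $\sigma^{-C}$, and let $y\in\R$. Then there is $(k,y')\in\Lambda$ with $k\in J$ and $|y'-y|\le\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each property is preserved when $C$ is increased, so we may treat them separately. The polynomial $Q(X,1)$ is a non-zero integer times at most two factors $X-\beta$, where each $\beta$ has degree at most~2 and height at most $H$. Thus (a) follows from~\eqref{eq:baker}. For (b), write $\ang{k\theta}=k\theta+2\pi l$, note that $|l|\le k$, and apply~\eqref{eq:baker} to $\beta=-l/k$.

Part (c) is essentially~\cite[Lemma~2]{KOW}. By (D) and (b) there is $k_0\le8/\sigma$ with $\sigma^{O(1)}\le|\ang{k_0\theta}|<\sigma$. Start from an integer at the left end of $J$ and advance in steps of $k_0$. The position moves by less than $\sigma$ at each step, and it goes round the whole circle within time $\sigma^{-O(1)}$.
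\end{proof}

\subsection{Hilbert's Tenth Problem}

Every recursively enumerable subset of $\N$ is Diophantine~\cite{Mat}, and by the four-square theorem the unknowns may be taken to range over $\Z$. Take a non-recursive such set, and introduce new unknowns for intermediate results and for copies of unknowns. This gives the following.

\begin{theorem}\label{thm:h10}
There are finite systems $\Sigma_N$, for $N\in\N$, in unknowns $a_1,\ldots,a_p$, such that it is undecidable, given $N$, whether $\Sigma_N$ has a solution in $\Z^p$. Each equation has one of the forms
\[
b_1a_1+\cdots+b_pa_p=b_0\qquad\text{or}\qquad a_ia_j=a_l\quad(i\ne j),
\]
where the $b_i$ are integers and $(b_1,\ldots,b_p)\ne0$. The systems differ only in one equation, namely $a_1=N$.
\end{theorem}

\section{The Neighbourhood Model-Checking Problem}

LTL formulas are built from atomic propositions using Boolean connectives and the operators $\Next$ (next) and $\Until$ (until), with $\Always$ (always) as the usual abbreviation. Suppose each atomic proposition is interpreted by a semialgebraic set $T\subseteq\R^d$, which we call a \emph{predicate}. The \emph{trace} of $v\in\R^d$ is the infinite word in which this proposition holds at position $n$ when $M^nv\in T$. We say that $v$ \emph{satisfies} $\varphi$ if its trace does. The \emph{Neighbourhood Model-Checking Problem} is to decide, given $M$, $s$, $\varphi$ and the predicates, whether all points in some neighbourhood of $s$ satisfy $\varphi$.

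\begin{theorem}\label{thm:main}
There is an LTL formula $\varphi$ with the following property. Let $d\ge3$, let $M\in\Q^{d\times d}$ be orthogonal of infinite order, and let $s\in\Q^d$. From $N$ one can compute open semialgebraic predicates such that:
\begin{enumerate}
\item[(i)] if $\Sigma_N$ has no solution, then every point of $\R^d$ satisfies $\varphi$;
\item[(ii)] if $\Sigma_N$ has a solution, then every neighbourhood of $s$ contains a non-empty open set of points that violate $\varphi$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
For a fixed orthogonal matrix $M\in\Q^{d\times d}$ with $d\ge3$, the Neighbourhood Model-Checking Problem is decidable if and only if $M$ has finite order.
\end{corollary}

\begin{theorem}\label{thm:linear}
There are a rational orthogonal matrix, a rational point and an LTL formula for which the Neighbourhood Model-Checking Problem is undecidable when all predicates are half-spaces. The same holds for a diagonalisable rational stochastic matrix with positive entries, acting on probability distributions. In both cases it is also undecidable whether all starting points satisfy the formula.
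\end{theorem}

\begin{theorem}\label{thm:prob}
Given a diagonalisable $M\in\Q^{d\times d}$, an LTL formula $\varphi$ over semialgebraic predicates, a compact rational box $\mathcal B\subseteq\R^d$ of positive volume, and a rational $\varepsilon>0$, one can compute to within $\varepsilon$ the probability that a uniformly random point of $\mathcal B$ satisfies $\varphi$.
\end{theorem}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:one} and~\ref{sec:rot}, and Corollary~\ref{cor:dichotomy} in Section~\ref{sec:rest}. Theorems~\ref{thm:linear} and~\ref{thm:prob} are proved in Sections~\ref{sec:linear} and~\ref{sec:prob}.

\section{Diophantine equations in one real variable}\label{sec:one}

We first pack a solution of $\Sigma_N$ into one real number $x$. The integer $B$ nearest to $x$ serves as a base, and the unknowns are base-$B$ digits of a fixed multiple of $x-B$. Reading products of unknowns from the digits of a power of their code is a standard device~\cite{Jones,Mat}, and reductions to one real variable go back to Richardson~\cite{Ric}. What we need in addition is that the base and the code be tested only through fractional parts of Laurent polynomials in $x$, with no nesting.

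\begin{theorem}\label{thm:one}
From $N$ one can compute $h_1,\ldots,h_m\in\Z[X,X^{-1}]$ and positive integers $\kappa_1,\ldots,\kappa_m$ and $x_0$ such that:
\begin{enumerate}
\item[(a)] if some real $x>x_0$ satisfies $\dist{h_j(x)}\le x^{-\kappa_j}$ for all $j$, then $\Sigma_N$ has a solution;
\item[(b)] if $\Sigma_N$ has a solution, then there are arbitrarily large rational $x$ with $\dist{h_j(x)}\le x^{-\kappa_j}/4$ for all $j$.
\end{enumerate}
Each $h_j$ has positive degree, a positive leading coefficient, and no exponent below $-3$. The number $m$, the degrees and the $\kappa_j$ do not depend on $N$.
\end{theorem}

\begin{proof}
Put $K=100\cdot3^{p+1}$ and $e_i=K+10\cdot3^i$ for $1\le i\le p+1$. The $e_i$ are multiples of 10 lying in $(K,1.1K]$. The sums $e_i+e_j$ with $i\le j$ are pairwise distinct, and $e_1+e_{p+1}>2e_p$. Put $D=(2K)!$ and
\[
L_e=\frac{D}{e+1}X^{e+1}\in\Z[X]\qquad(0\le e\le e_{p+1}).
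\]
We use the following pairs $(h,\kappa)$, changing the sign of $h$ where needed to make its leading coefficient positive.
\begin{enumerate}
\item The pair $(X,\,e_1-1)$.
\item For $1\le i\le p$, the pair $(L_{e_i},\,e_{i+1}-e_i-1)$.
\item For each equation $\sum b_ia_i=b_0$, the pair $\bigl(\sum b_iL_{e_i-3}-b_0X^{-3},\,6\bigr)$.
\item For each equation $a_ia_j=a_l$, the pairs $(h,6)$ and $(h^+,6)$, where $k=e_i+e_j-2$ and
\[
h=D^2X^k-k(k-1)L_{e_l-4},\qquad h^+=D^2X^{k+1}-k(k+1)L_{e_l-3}.
\]
\end{enumerate}

\emph{Expansions.} Below, $\equiv$ denotes congruence modulo~1. Let $x=B+w/D$, where $B$ is a large integer and $w=O(B^{-K})$. For $e\le e_{p+1}$ and $\nu\le2e_p$, the binomial theorem gives
\begin{align}
L_e(x)&\equiv B^ew+O(B^{-K/2}),\label{eq:lin}\\
D^2x^\nu&\equiv \nu DB^{\nu-1}w+\tbinom\nu2B^{\nu-2}w^2+O(B^{-K/2}).\label{eq:quad}
\end{align}
Suppose further that
\begin{equation}\label{eq:code}
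w=\sum_{i=1}^{p+1}a_iB^{-e_i},\qquad a_1,\ldots,a_p\in\Z,\quad a_{p+1}\in\R,\quad\text{all }a_i=O(B).
\end{equation}
Then for $t\in\{3,4\}$ and distinct $i,j\le p$ we have
\[
B^{e_i-t}w\equiv a_iB^{-t}+O(B^{-9-t}),\qquad
B^{e_i+e_j-t}w^2\equiv2a_ia_jB^{-t}+O(B^{-8-t}).
\]
Indeed, the terms carrying a higher power of $B$ than the displayed one do not involve $a_{p+1}$ and are integers, while the remaining terms carry a power of at most $B^{-10-t}$. So the polynomial $h$ of item~3 satisfies
\begin{equation}\label{eq:test3}
h(x)\equiv\Delta B^{-3}+O(B^{-12}),\qquad\text{where }\Delta=\textstyle\sum b_ia_i-b_0.
\end{equation}
For item~4, put $\Delta=a_ia_j-a_l$ and $y=DB^{k-1}w$. Then
\begin{equation}\label{eq:test4}
\begin{aligned}
h(x)&\equiv ky+k(k-1)\Delta B^{-4}+O(B^{-12}),\\
h^+(x)&\equiv(k+1)By+k(k+1)\Delta B^{-3}+O(B^{-11}).
\end{aligned}
\end{equation}

\emph{Proof of (a).} All implied constants in this part are computable from $N$. Let $B$ be the integer nearest to $x$ and put $w=D(x-B)$. Item~1 gives $w=O(B^{1-e_1})$, so \eqref{eq:lin} and~\eqref{eq:quad} apply. By item~2 and~\eqref{eq:lin} there are integers $n_1,\ldots,n_p$ with
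\[
w-n_iB^{-e_i}=O(B^{1-e_{i+1}}).
\]
Hence \eqref{eq:code} holds with $a_1=n_1$, with $a_i=n_i-B^{e_i-e_{i-1}}n_{i-1}$ for $2\le i\le p$, and with $a_{p+1}=B^{e_{p+1}}(w-n_pB^{-e_p})$.

For a linear equation, \eqref{eq:test3} now gives $\dist{\Delta B^{-3}}=O(B^{-6})$. For a product equation we eliminate $y$ from~\eqref{eq:test4}:
\[
kh^+(x)-(k+1)Bh(x)\equiv k(k+1)\Delta B^{-3}+O(B^{-11}).
\]
Thus $\dist{k(k+1)\Delta B^{-3}}=O(B^{-5})$. In both cases $\Delta$ is an integer of size $O(B^2)$, so $\Delta=0$ once $x$ exceeds a computable bound $x_0$. Therefore $(a_1,\ldots,a_p)$ solves $\Sigma_N$.

\emph{Proof of (b).} Fix a solution, define $w$ by~\eqref{eq:code} with $a_{p+1}=0$, put $x=B+w/D$, and let $B\to\infty$. Then $\dist x=O(B^{-e_1})$, and $\dist{L_{e_i}(x)}=O(B^{e_i-e_{i+1}})$ by~\eqref{eq:lin}. In \eqref{eq:test3} and~\eqref{eq:test4} we have $\Delta=0$, and $y$ is an integer because $k-1\ge e_p$. So $\dist{h(x)}=O(x^{-\kappa-1})$ for every pair $(h,\kappa)$.
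\end{proof}

\section{When the matrix has infinite order}\label{sec:rot}

We now express the conditions of Theorem~\ref{thm:one} as a temporal property of the sequence $t+n\theta$ on the circle $\R/2\pi\Z$.

The plan is as follows. Let $(q,\eta)$ be a primitive vector of $\Lambda$ with $q\eta$ bounded. A small box around $(hq,h\eta)$ contains a point of $\Lambda$ only if $h$ is close to an integer. To ask whether the box contains such a point, we need an arc near the position $h\eta$, and two signals at times just before and just after $hq$. The signals come from a second lattice point $(k,g)$ with $k\approx q$. If $\alpha$ is rational and $(k,g)$ is divisible by its denominator, then the orbit reaches the position $\alpha g$ at time exactly $\alpha k$. Conversely, early visits to very short arcs at $g$, $\alpha g$ and $\alpha^2g$ certify that the ratio of the first two times is essentially $\alpha$.

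\subsection{The arcs and the formula}\label{sec:arcs}

Take the data of Theorem~\ref{thm:one}, and let $A$ be the least integer exceeding all $\kappa_j$ and all $\deg h_j$. Increase $x_0$ so that $x_0\ge100$ and $2\le h_j(x)\le x^A-1$ for all $x>x_0$. The construction has two real parameters, ranging over
\[
\Omega=\{(x,g): x>x_0,\ 0<g<x^{-4A}\}.
\]
With $C$ as in Lemma~\ref{lem:baker} and $E=2C^2$, put
\[
\varepsilon_j=\tfrac12x^{-\kappa_j},\qquad \mu=x^{-3A},\qquad \eta=g^E,\qquad \tau=g^{C(E+2)+1},\qquad \rho=\tau^{4C}.
\]
On $\Omega$ these quantities satisfy
\begin{equation}\label{eq:sizes}
\varepsilon_j\le\frac1{200},\qquad \mu x^A\le\frac{\varepsilon_j}{1000},\qquad x^{2A}g\le\sqrt g\le10^{-8},\qquad 1000\rho\le\tau\le\mu\eta\le\mu g.
\end{equation}
The \emph{multipliers} are the $2m+2$ functions $1\pm\mu$ and $h_j\pm\varepsilon_j$ of $x$. Their values lie in $[1/2,x^A]$. The \emph{marks} are the constant~1, the multipliers, and the squares of the multipliers.

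By a \emph{$(c,r)$-arc} we mean any subset of $\R/2\pi\Z$ that contains all points at distance less than $0.9r$ from $c$, and no point at distance $r$ or more. The slack will let us realise arcs by semialgebraic sets. An \emph{arc system} for $(x,g)\in\Omega$ consists of arcs with the following centres and radii, where $\alpha$ ranges over the marks and $1\le j\le m$.
\[
\begin{array}{l|cccccc}
\text{arc}&O&Z&Y&V&I_\alpha&W_j\\\hline
\text{centre}&0&0&0&\eta&\alpha g&h_j\eta\\
\text{radius}&\rho&\tau&0.8\eta&\mu\eta&\rho&\varepsilon_j\eta
\end{array}
\]
All centres lie in $[0,\sqrt g]$ and all radii in $[\rho,\eta]$.

We use the names of the arcs as atomic propositions. Given an arc system and a \emph{phase} $t\in(-\pi,\pi]$, the proposition $I$ holds at time $n$ if $t+n\theta\in I$. Let $\first(I)$ be the least $n\ge1$ at which it holds. The formula
\[
I\prec J\ :=\ \Next\bigl(\neg J\Until(I\wedge\neg J)\bigr)
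\]
says that $\first(I)<\first(J)$. Let $\psi$ be the conjunction of the following formulas.
\begin{itemize}
\item[($\psi_1$)] $O$, and $I_\alpha\prec Z$ for every mark $\alpha$.
\item[($\psi_2$)] $V\prec Y$, $\ I_{1-\mu}\prec V$, and $V\prec I_{1+\mu}$.
\item[($\psi_3$)] For every $j$, the formula $\Next\bigl(\neg I_{h_j+\varepsilon_j}\Until\bigl(I_{h_j-\varepsilon_j}\wedge(\neg I_{h_j+\varepsilon_j}\Until W_j)\bigr)\bigr)$.
\end{itemize}
The last formula says that $W_j$ is visited at some time $n$ with $\first(I_{h_j-\varepsilon_j})\le n\le\first(I_{h_j+\varepsilon_j})$. As a formula, $\psi$ depends only on $m$, and hence on neither $N$ nor $\theta$.

\subsection{From orbits to solutions}

\begin{lemma}\label{lem:sound}
If $\psi$ holds for some $(x,g)\in\Omega$, some arc system for $(x,g)$ and some phase $t$, then $\Sigma_N$ has a solution.
\end{lemma}

\begin{proof}
\emph{Step 1: hitting times are proportional to positions.} Since $O$ holds at time~0, we have $|t|<\rho$. By (D) with $\sigma=\tau/2$, we get $\first(Z)\le16/\tau$. For each mark $\alpha$ put
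\[
k_\alpha=\first(I_\alpha),\qquad y_\alpha=\ang{k_\alpha\theta}=k_\alpha\theta+2\pi l_\alpha.
\]
Then $|y_\alpha-\alpha g|<2\rho$, and $|l_\alpha|\le k_\alpha\le16/\tau$ by ($\psi_1$). For a multiplier $\alpha$, consider the quadratic form
\[
Q=(k_\alpha X_1+l_\alpha X_2)^2-(k_1X_1+l_1X_2)(k_{\alpha^2}X_1+l_{\alpha^2}X_2).
\]
Its coefficients are at most $4(16/\tau)^2\le\tau^{-3}$ in absolute value. Since $(\alpha g)^2=g\cdot\alpha^2g$, and all three centres are at most $10^{-8}$, we have
\[
|Q(\theta,2\pi)|=|y_\alpha^2-y_1y_{\alpha^2}|\le\rho<\tau^{3C}.
\]
Lemma~\ref{lem:baker}(a) forces $Q=0$. By unique factorisation, $(k_\alpha,l_\alpha)$ is proportional to $(k_1,l_1)$, so $k_\alpha/k_1=y_\alpha/y_1$. As $\rho\le\mu g/1000$ and $\alpha\ge1/2$, it follows that
\begin{equation}\label{eq:clock}
1-\mu<\frac{k_\alpha}{\alpha k_1}<1+\mu.
\end{equation}

\emph{Step 2: the unit of time.} Put $q=\first(V)$ and $\eta'=\ang{q\theta}$, so that $|\eta'-\eta|\le2\mu\eta$. Since $V\prec Y$ holds,
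\[
|\ang{k\theta}|\ge0.72\eta-\rho>0.7\eta\qquad(1\le k\le q).
\]
This has two consequences. First, (D) gives $q<8/(0.7\eta)$, and so $q\eta'<12$. Second, $(q,\eta')$ is primitive in $\Lambda$: dividing it by an integer greater than~1 would give a time $k<q$ with $0<\ang{k\theta}\le\eta'/2<0.7\eta$.

By ($\psi_2$) we have $k_{1-\mu}<q<k_{1+\mu}$, so \eqref{eq:clock} gives $(1-\mu)^2<q/k_1<(1+\mu)^2$. Using~\eqref{eq:clock} once more, every multiplier $\alpha$ satisfies
\begin{equation}\label{eq:unit}
|k_\alpha/q-\alpha|\le4\mu\alpha\le4\mu x^A.
\end{equation}

\emph{Step 3: the test.} Fix $j$ and write $h=h_j(x)$ and $\varepsilon=\varepsilon_j$. By ($\psi_3$) there is $n$ with $k_{h-\varepsilon}\le n\le k_{h+\varepsilon}$ such that $y=\ang{n\theta}$ satisfies $|y-h\eta|<\varepsilon\eta+\rho$. From \eqref{eq:sizes} and~\eqref{eq:unit} we obtain
\[
|n/q-h|\le2\varepsilon,\qquad|y/\eta'-h|\le2\varepsilon.
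\]
Hence $|n\eta'-qy|\le4\varepsilon q\eta'<48\varepsilon<2\pi$. But $n\eta'-qy\in2\pi\Z$, so it is zero, and $(n,y)=(n/q)(q,\eta')$. By primitivity $n/q$ is an integer. Thus $\dist{h_j(x)}\le2\varepsilon_j=x^{-\kappa_j}$ for every $j$, and Theorem~\ref{thm:one}(a) applies.
\end{proof}

\subsection{From solutions to orbits}

\begin{lemma}\label{lem:complete}
Suppose that $\Sigma_N$ has a solution. Then there are $(x,g)\in\Omega$ with $x$ arbitrarily large such that $\psi$ holds for all parameters and phases sufficiently close to $(x,g)$ and $0$, whichever arc system is chosen.
\end{lemma}

\begin{proof}
\emph{Choice of parameters.} By Theorem~\ref{thm:one}(b), fix a rational $x>x_0$, as large as we please, with $\dist{h_j(x)}\le\varepsilon_j/2$ for all $j$. The marks take rational values at $x$. Let $D_0$ be a common denominator of these values, and put $\nu=\mu/(10E)$.

Take a large $q$ as in (R), and put $\eta'=\ang{q\theta}$, $g'=(\eta')^{1/E}$ and $\sigma=\nu g'/D_0$. By Lemma~\ref{lem:baker}(b) we have $g'\ge(2q)^{-1/(2C)}$. So $\sigma^{-C}=O(\sqrt q)$, which is less than $\nu q/D_0$ for large $q$. Lemma~\ref{lem:baker}(c) then gives a point of $\Lambda$ with time in $[q/D_0,(1+\nu)q/D_0]$ and position within $\sigma$ of $g'/D_0$. Multiplying it by $D_0$, we obtain
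\[
(k,g)\in D_0\Lambda,\qquad q\le k\le(1+\nu)q,\qquad|g-g'|\le\nu g'.
\]
As $q\to\infty$ we have $g\to0$, so $(x,g)\in\Omega$ for large $q$. By the choice of $\nu$, the number $\eta=g^E$ satisfies $|\eta'-\eta|\le\mu\eta/5$. We now check $\psi$ for the phase $t=0$.

\emph{Formula} ($\psi_1$). Clearly $O$ holds at time~0. For every mark $\alpha$ we have $(\alpha k,\alpha g)\in\Lambda$, so at time $\alpha k$ the orbit is at the centre of $I_\alpha$. By (D) and (R) we have $q\le8/\eta'$, and therefore
\[
\alpha k\le17x^{2A}/\eta\le T,\qquad\text{where }T=g^{-E-1}.
\]
For $1\le n\le T$, Lemma~\ref{lem:baker}(b) gives $|\ang{n\theta}|\ge g^{C(E+2)}>4\tau$. So $Z$ is not visited at these times, and the positions at any two of these times are more than $4\tau$ apart. Hence $\first(I_\alpha)=\alpha k<\first(Z)$.

\emph{Formula} ($\psi_2$). For $1\le n\le q$ we have $|\ang{n\theta}|\ge\eta'>0.8\eta$, so $Y$ is not visited. At time $q$ the orbit is within $\mu\eta/5$ of $\eta$. At a time $1\le n<q$ its distance from $\eta'$ is $|\ang{(q-n)\theta}|>\eta'$, so its distance from $\eta$ exceeds $\mu\eta$. Hence $\first(V)=q<\first(Y)$. Also $(1-\mu)k<q<(1+\mu)k$.

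\emph{Formula} ($\psi_3$). Write $h=h_j(x)$ and $\varepsilon=\varepsilon_j$, and let $P$ be the integer nearest to $h$. Then $2\le P\le x^A$ and $|P-h|\le\varepsilon/2$. At time $Pq$ the orbit is at $P\eta'$, and by~\eqref{eq:sizes},
\[
|P\eta'-h\eta|\le(\varepsilon/2+\mu x^A)\eta<0.9\varepsilon\eta,\qquad(h-\varepsilon)k<Pq<(h+\varepsilon)k.
\]
So $W_j$ is visited within the required window.

The argument used finitely many facts about membership in arcs. Each membership came from a distance strictly less than $0.9r$, and each non-membership from a distance strictly greater than $r$, where $r$ is the radius of the arc. Centres and radii are continuous in $(x,g)$, so all these facts survive small changes of $x$, $g$ and $t$.
\end{proof}

\subsection{Realising the arcs by semialgebraic sets}\label{sec:real}

Write $\rho=g^F$, and let $\mathcal E(u)=\sum_{n\le2F+1}(iu)^n/n!$. For $(x,g)\in\Omega$ and real $u$ with $|u|\le2\sqrt g$, Taylor's theorem gives
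\begin{equation}\label{eq:taylor}
|e^{iu}-\mathcal E(u)|\le g^{F+1}\le\rho/100.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An orthogonal matrix is diagonalisable, so $M$ has an eigenvalue $\gamma=e^{i\theta}$ that is not a root of unity. Choose an invariant plane $\Pi$, defined over the real algebraic numbers, on which $M$ is the rotation by $\theta$. Let $\zeta\colon\R^d\to\mathbb C$ be the orthogonal projection onto $\Pi$, followed by an isometric identification of $\Pi$ with $\mathbb C$. We choose this identification with algebraic coefficients, so that $\zeta(Mv)=\gamma\zeta(v)$ and so that $\zeta(s)$ is real and non-negative. Let $v^\perp$ be the component of $v$ orthogonal to $\Pi$, and define
\[
g(v)=|\zeta(v)|-\zeta(s),\qquad x(v)=\frac1{|v^\perp|-|s^\perp|},\qquad t(v)=\arg\zeta(v).
\]
Let $\mathcal D$ be the set of $v$ such that $x(v)$ is defined and $(x(v),g(v))\in\Omega$. It is open, semialgebraic and invariant under $M$. On $\mathcal D$ we have $\zeta(v)\ne0$, the functions $x$ and $g$ are invariant under $M$, and $t(M^nv)=t(v)+n\theta$ modulo $2\pi$.

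Interpret the proposition whose arc has centre $c$ and radius $r$ by the set
\[
\Bigl\{v\in\mathcal D:\ \Bigl|\frac{\zeta(v)}{|\zeta(v)|}-\mathcal E(c)\Bigr|<0.95\,r\Bigr\},
\]
where $c$ and $r$ are evaluated at $(x(v),g(v))$. This set is open, semialgebraic and computable from $N$. For fixed $(x,g)$, the phases that it admits form a $(c,r)$-arc. This follows from~\eqref{eq:taylor}, because an angle less than $0.9r$ subtends a chord less than $0.9r$, while an angle in $[r,\pi]$ subtends a chord of at least $0.99r$.

Let $\varphi=\neg\psi$. A point that violates $\varphi$ lies in the predicate $O$, and hence in $\mathcal D$. So (i) follows from Lemma~\ref{lem:sound}.

Since $d\ge3$, there is a unit vector $e$ orthogonal to $\Pi$ with $s^\perp=|s^\perp|e$. For $(x,g)\in\Omega$, the point $v$ with $\zeta(v)=\zeta(s)+g$ and $v^\perp=s^\perp+e/x$ has parameters $(x,g)$ and phase~0. It tends to $s$ as $x\to\infty$. The parameters and the phase are continuous near $v$, so (ii) follows from Lemma~\ref{lem:complete}.
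\end{proof}

\section{The remaining orthogonal matrices}\label{sec:rest}

Suppose that $M^k=I$ for some $k\ge1$. Then every trace repeats its first $k$ letters, and there are finitely many such words, each of which can be checked against $\varphi$. The points that satisfy $\varphi$ therefore form a computable semialgebraic set, and we can decide whether $s$ lies in its interior. Together with Theorems~\ref{thm:h10} and~\ref{thm:main}, this proves Corollary~\ref{cor:dichotomy}.

The only orthogonal matrices left are the planar rotations of infinite order. Their invariant circles have one parameter rather than two, so our reduction does not apply. There is nevertheless an obstacle to decidability.

\begin{proposition}\label{prop:plane}
Let $M\in\Q^{2\times2}$ be a rotation of infinite order through the angle $\theta$. An algorithm for the Neighbourhood Model-Checking Problem for $M$ would decide, given an integer $K\ge2$, whether the continued fraction of $\theta/2\pi$ has infinitely many partial quotients that are at least $K$.
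\end{proposition}

\begin{proof}
Identify $\R^2$ with $\mathbb C$ and take $s=1$. On the annulus $1<|v|<1+1/K$ put $u=\arctan(|v|-1)$. Both $e^{iu}$ and $e^{iKu}$ are semialgebraic functions of $v$. So the subsets
\[
O=\{\arg v=0\},\qquad V=\{|\arg v|<u\},\qquad Y=\{|\arg v|<Ku\}
\]
of the annulus are semialgebraic. The formula $O\wedge\Next(\neg Y\Until V)$ says that the phase is~0 and that the first return to $Y$ lands in $V$.

Let $\eta_1>\eta_2>\cdots$ be the successive record minima of $|\ang{n\theta}|$ for $n\ge1$. For small $u$ and phase~0, the formula holds exactly when $\eta_{i+1}<u\le\eta_i/K$ for some $i$. So points satisfying it accumulate at $s$ if and only if $\eta_i/\eta_{i+1}>K$ infinitely often. Apart from finitely many initial terms, these ratios are the complete quotients of $\theta/2\pi$. They are irrational, and their integer parts are the partial quotients.
\end{proof}

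To our knowledge, there is no such $\theta$ for which it is known whether the partial quotients are bounded.

\section{Half-spaces and Markov chains}\label{sec:linear}

To prove Theorem~\ref{thm:linear}, we store the endpoints of the arcs in coordinates that never change, and let the formula check that they have the right values. Let $R$ be the planar rotation with $\gamma=(3+4i)/5$. The matrix will be a direct sum of copies of $R$ and an identity matrix. We call the coordinates of the identity block \emph{registers}. At the point $s$, every plane holds $(1,0)$ and every register holds~0.

\subsection{Half-space predicates}

\emph{The arcs.} Take registers $\omega$ and $g$, and put $x=1/\omega$. For each arc $I$ of Section~\ref{sec:arcs}, with centre $c_I$ and radius $r_I$, take two more registers $y_I^-$ and $y_I^+$. Consider the conditions
\begin{equation}\label{eq:regs}
0<\omega<1/x_0,\qquad0<g<\omega^{4A},\qquad\bigl|y_I^\pm-\operatorname{Im}\mathcal E(c_I\pm0.95r_I)\bigr|<r_I/100.
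\end{equation}
After multiplying through by powers of $\omega$, they form a list of strict polynomial inequalities $P>0$. The length of the list and a bound $\Delta$ on the degrees can be fixed independently of $N$.

Let $(u_1,u_2)$ be the coordinates of the first plane. We require $(u_1,u_2)=(1,0)$ at time~0, and we replace each proposition $I$ of $\psi$ by
\[
u_1>0\ \wedge\ y_I^-<u_2<y_I^+.
\]
By \eqref{eq:taylor} and~\eqref{eq:regs}, the number $\arcsin y_I^\pm$ is within $0.03r_I$ of $c_I\pm0.95r_I$. So whenever \eqref{eq:regs} holds, these conditions define an arc system for $(x,g)$. It remains to enforce~\eqref{eq:regs} using half-spaces.

\emph{Squares.} Let $\ell$ and $\ell'$ be linear forms in the registers. The inequality $\ell^2\le\ell'$ holds if and only if the vector $(1-\ell',2\ell)$ has length at most $1+\ell'$. Add a plane with coordinates $(w_1,w_2)$, and require that it hold this vector at time~0. Orbits of $R$ are dense in their circles, so the formula $\Always(w_1\le1+\ell')$ expresses $\ell^2\le\ell'$. Its negation expresses $\ell^2>\ell'$.

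\emph{Polynomials.} Add a register $\sigma$. For each monomial $f$ of degree between 2 and $\Delta$ in the registers of~\eqref{eq:regs}, add registers $z_f$, $z_f^+$ and $z_f^-$, and fix a factorisation $f=f'f''$ with $\deg f''=1$. For monomials of degree at most~1, let $z_f$ denote $f$ itself. We require that all registers lie in $(-1,1)$, and that
\[
z_f=z_f^+-z_f^-,\qquad z_f^\pm-\sigma<\Bigl(\frac{z_{f'}\pm z_{f''}}2\Bigr)^2\le z_f^\pm.
\]
These conditions give $|z_f-z_{f'}z_{f''}|<\sigma$, and then $|z_f-f|\le\Delta\sigma$ by induction on the degree. Finally, for each polynomial $P=\sum p_ff$ in our list, we require the linear inequality
\[
\sum p_fz_f>\Delta\sigma\sum|p_f|,
\]
which then implies $P>0$.

Let $\psi'$ be the conjunction of all these requirements with the modified $\psi$. Its atomic propositions are half-spaces, and only their coefficients depend on $N$. If some point satisfies $\psi'$, then \eqref{eq:regs} holds there, and $\Sigma_N$ has a solution by Lemma~\ref{lem:sound}.

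Conversely, suppose that $\Sigma_N$ has a solution, and take $(x,g)$ from Lemma~\ref{lem:complete}. Put $y_I^\pm=\operatorname{Im}\mathcal E(c_I\pm0.95r_I)$, give the registers $z_f$ and $z_f^\pm$ their exact values, choose $\sigma>0$ small enough, and initialise the planes as required. The resulting point satisfies $\psi'$, and it can be made arbitrarily close to $s$ by taking $x$ large. The formula $\neg\psi'$ therefore proves the assertions of Theorem~\ref{thm:linear} about orthogonal matrices.

\subsection{Markov chains}

We use a standard embedding of linear systems into Markov chains; compare~\cite{AAOW}. Add one more register, equal to~1 at $s$. Require in $\psi'$ that it be positive, and use it to make all the half-spaces homogeneous. The trace of a point is now unchanged if each term of its orbit is multiplied by an arbitrary positive number. Let $M\in\Q^{d\times d}$ be the resulting matrix.

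Let $\mathbf u\in\Q^{d+1}$ be the uniform distribution, and let $U$ be the square matrix all of whose columns equal $\mathbf u$. Let $J$ be a rational linear isomorphism from $\R^d$ onto the subspace of $\R^{d+1}$ where the coordinates sum to zero. For a small rational $\epsilon>0$, the matrix
\[
P=U+\epsilon\,JMJ^{-1}(I-U)
\]
has positive entries and its columns sum to~1. It satisfies $P\mathbf u=\mathbf u$ and $PJv=\epsilon JMv$, so it is diagonalisable. Every distribution has the form $\mathbf u+Jv$, and
\[
P^n(\mathbf u+Jv)=\mathbf u+\epsilon^nJM^nv.
\]
Pull the half-spaces back along $J^{-1}(I-U)$. The trace of $\mathbf u+Jv$ under $P$ is then the trace of $v$ under $M$. For small $\epsilon$, the vector $\mathbf u+\epsilon Js$ is a distribution with positive entries. If $\Sigma_N$ has no solution, then no distribution satisfies $\psi'$. Otherwise, distributions satisfying $\psi'$ accumulate at $\mathbf u+\epsilon Js$. This completes the proof of Theorem~\ref{thm:linear}.\qed

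\section{An approximation algorithm}\label{sec:prob}

We now prove Theorem~\ref{thm:prob}. As in~\cite{KOW}, the idea is to replace each $\Until$ by a bounded operator, whose witness must occur within a given number of steps. A formula with only bounded operators defines a semialgebraic set of starting points, and the volume of a bounded semialgebraic set can be computed to any precision. So it suffices to find a bound that is correct outside a set of probability at most $\varepsilon/2$. We may assume that every predicate has the form $p>0$ with $p$ non-constant.

\emph{Passing to a compact group.} As in~\cite{Kar}, we separate scaling from rotation. Write $M=SR=RS$, where on the eigenspace of $\lambda$ the matrix $S$ acts as $|\lambda|$, and $R$ acts as $\lambda/|\lambda|$ (or as~1 if $\lambda=0$). Both matrices are real algebraic. The closure $\Gamma$ of $\{R^n:n\ge0\}$ is a compact semialgebraic group. It can be computed from the multiplicative relations among the eigenvalues of $R$; see~\cite{OW}.

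For $n\ge1$ we have a finite expansion $p(S^nw)=\sum_{\varrho>0}\varrho^np_\varrho(w)$ with polynomials $p_\varrho$. Let $p^*$ be the non-zero $p_\varrho$ with the largest $\varrho$, or~0 if there is none. In the \emph{limit trace} of $v$, the proposition $p>0$ holds at position $n$ when $p^*(R^nv)>0$.

If $p^*=0$, the trace and the limit trace agree on this proposition for $n\ge1$. Otherwise we can compute $c_1$ and $\sigma<1$ such that, for $v\in\mathcal B$, they can differ at position $n\ge1$ only if $|p^*(R^nv)|\le c_1\sigma^n$. Since $\Gamma$ is compact and consists of invertible matrices, we can also compute $c_2>0$ with $\max_{v\in\mathcal B}|p^*(R^nv)|\ge c_2$ for all $n$.

The Remez inequality of Brudnyi and Ganzburg~\cite{BG} states that a non-zero polynomial $f$ of degree at most $k$ satisfies $|f|\le\delta\max_{\mathcal B}|f|$ on at most a proportion $4d\,\delta^{1/k}$ of $\mathcal B$. The probabilities of disagreement thus decay geometrically in $n$. So we can compute $n_0$ such that, with probability at least $1-\varepsilon/4$, the trace and the limit trace agree from position $n_0$ onwards.

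\emph{Bounding the operators.} Let $b$ assign a bound to each occurrence of $\Until$ in $\varphi$. For a subformula $\chi$, let $\chi_b$ be its bounded version, and let $Y_{\chi,b}$ be the interior of the semialgebraic set of points whose limit trace satisfies $\chi_b$. Let $G_b$ be the set of $v$ such that, for every subformula $\chi'\Until\chi$, with $\beta$ the bound that $b$ assigns to it,
\[
\Gamma v\cap Y_{\chi,b}=\emptyset\qquad\text{or}\qquad\Gamma v\subseteq\bigcup_{n=0}^{\beta}R^{-n}Y_{\chi,b}.
\]
The set $G_b$ is semialgebraic and computable from $b$.

Every $v$ lies in some $G_b$. To see this, choose the bounds starting from the innermost operators. Every forward $R$-orbit in $\Gamma v$ is dense in $\Gamma v$. So if an open set $Y$ meets $\Gamma v$, then the sets $R^{-n}Y$ with $n\ge0$ cover $\Gamma v$, and by compactness finitely many of them suffice. We can therefore find, by enumeration, finitely many assignments $b$ whose sets $G_b$ cover more than a proportion $1-\varepsilon/4$ of $\mathcal B$. Let $\beta^*$ be the largest bound occurring in them.

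For almost every $v$, no point $R^nv$ lies on the boundary of any of the countably many semialgebraic sets just considered. Take such a $v$ in one of the chosen sets $G_b$. By induction on subformulas, $\chi$ and $\chi_b$ agree at every position of the limit trace of $v$. The same induction shows that the right argument of each $\Until$ holds either nowhere in the limit trace, or somewhere in every block of $\beta^*+1$ consecutive positions.

If the trace of $v$ agrees with its limit trace from position $n_0$ onwards, then the same alternative holds for the trace from that position onwards. Hence, at any position of the trace, an $\Until$ that has a witness has one within $n_0+\beta^*$ steps. This is the required bound.\qed

\section{Conclusion}

Every individual rational orbit of a rational rotation of $\R^3$ can be model checked against LTL, by~\cite{KOW}. We have shown that no algorithm can do so for all the orbits that start near a given point. The cause is neither growth nor a repeated eigenvalue. One irrational rotation and two conserved real quantities are enough for a fixed formula to simulate arithmetic. For diagonalisable systems, what survives is the computation of the probability of satisfaction to any precision.

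Several questions remain open. The first is the case of planar rotations, where Proposition~\ref{prop:plane} gives hardness but not undecidability. The second concerns diagonalisable matrices with real spectrum, such as reversible Markov chains, to which our clock does not apply. Finally, our formula relies on $\Until$ to compare hitting times. It therefore does not settle the multiple reachability problem of~\cite{multi} for diagonalisable matrices.

\end{document}
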